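\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Topological subsystem codes in the plane\\ are classified by their anyons}
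\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A translation-invariant Pauli topological subsystem code in two dimensions carries an Abelian anyon theory, which may be chiral and may have degenerate braiding. We prove that this theory is a complete invariant, for qudits of every dimension: two codes are related by a finite-depth circuit, with ancillary stabilizer and gauge qudits, if and only if their anyon theories are isomorphic. Clifford circuits suffice when the qudit dimensions are square-free. In every other dimension, each realizable anyon theory has infinitely many classes under periodic Clifford circuits. We also prove that a finite-depth channel converts one code state into another exactly when there is a spin-preserving homomorphism of anyon groups in the opposite direction. This determines the mixed-state phases of these codes under finite-depth channels. The proof reduces a code to its string operators, using the algebraic $K$-theory of Laurent polynomial rings to disentangle what remains, and then shows that the spins determine the commutators of the strings up to terms invisible to the stabilizers. We illustrate the results with the three-fermion code, the dephased toric code and the chiral semion code.
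\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{topological subsystem code} on the square lattice is given by a translation-invariant group $G$ of Pauli operators, the \emph{gauge group}, which is the centralizer of its own center $S$, the \emph{stabilizer group}~\cite{Bombin10,Bombin14}. Its \emph{code state} $\rho$ satisfies all stabilizers and is maximally mixed otherwise. The finite patterns of violated gauge generators, modulo those created by Pauli operators, form a finite Abelian group $A$ of \emph{anyons}. The topological spin is a quadratic form $\theta\colon A\to\Q/\Z$. In contrast with subspace codes, for which $G=S$, the braiding may be degenerate and the theory may be chiral. In fact, Ellison, Chen, Dua, Shirley, Tantivasadakarn and Williamson constructed a code for every pair $(A,\theta)$~\cite{ECDSTW}.

Two codes are regarded as equivalent, written $\rho\approx\rho'$, if a finite-depth circuit relates them once decoupled stabilizer qudits and gauge qudits have been added. The construction of~\cite{ECDSTW} shows that there are at least as many Clifford classes of codes as Abelian anyon theories. It leaves open whether a code has further invariants, that is, whether
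\begin{equation}\label{eq:question}
(A,\theta)\cong(A',\theta')\quad\Longrightarrow\quad\rho\approx\rho'.
\end{equation}
The same question arises for open systems, where code states are the basic examples of mixed-state topological order~\cite{EC,SP}. There two states belong to one phase if local channels convert each into the other. Ellison and Cheng obtained a partial classification from the anyons, and conjectured that such phases are classified by possibly degenerate anyon theories~\cite{EC}.

Bomb\'in proved~\eqref{eq:question} for qubit codes with non-chiral anyons~\cite{Bombin14}; see also~\cite{BDP}. Haah proved that subspace codes on qudits of prime dimension are Clifford equivalent to stacks of toric codes~\cite{Haah21}. In composite dimension, Ruba and Yang developed the homological theory of the anyons of subspace codes~\cite{RY}, and equivalences between subspace codes of CSS type have recently been constructed in~\cite{CSS1,CSS2}. For channels, the pullback of strong symmetries gives necessary conditions~\cite{EC,Lessa}, and operator-algebraic invariants are studied in~\cite{Ogata}. Wen, Warman, Divi, Else and Sch\"afer-Nameki argue that a local channel corresponds to a braided functor in the opposite direction~\cite{WWDES}. To our knowledge, \eqref{eq:question} has remained open for chiral codes, even on qubits, and for subsystem codes on qudits of composite dimension.

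We prove~\eqref{eq:question} and its converse for all qudit dimensions, with no assumption on chirality, degeneracy or CSS form. The converse holds for arbitrary finite-depth circuits, which need be neither Clifford nor translation invariant. We also determine when Clifford circuits suffice, and when one code state can be converted into another by a finite-depth channel.

Physically, the result says that everything in a code except its string operators can be disentangled. When the qudit dimension has a square factor, disentangling may require an addition with carries, and this is the source of the non-Clifford gates. Mathematically, the main step resembles Whitehead's theorem: a map that preserves commutators and is bijective on anyons can be promoted to an equivalence (Proposition~\ref{prop:comparison}).

\subsection{Main results}\label{subsec:results}

We write $\rho\to\rho'$ if a finite-depth channel converts $\rho$ into $\rho'$. A homomorphism $f\colon A'\to A$ is \emph{spin-preserving} if $\theta\circ f=\theta'$. It need not be injective.

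\begin{mainthm}
Consider two translation-invariant topological subsystem codes in the plane, on qudits of arbitrary dimensions, with code states $\rho,\rho'$ and anyon theories $(A,\theta)$, $(A',\theta')$.
\begin{enumerate}
\item $\rho\approx\rho'$ if and only if there is a spin-preserving isomorphism $A'\to A$.
\item $\rho\to\rho'$ if and only if there is a spin-preserving homomorphism $A'\to A$.
\item If all qudit dimensions are square-free, the equivalence in \textup{(1)} can be chosen to be a periodic Clifford equivalence. If $d$ is not square-free, every anyon theory realized on $d$-dimensional qudits is realized there by infinitely many codes, no two of which are related by a periodic Clifford equivalence.
\end{enumerate}
\end{mainthm}

The precise meanings of these relations are given in Definition~\ref{def:equivalence}. A Clifford equivalence carries stabilizer group to stabilizer group and gauge group to gauge group, ancillas included. Together with~\cite{ECDSTW}, part (1) gives a bijection between classes of codes and isomorphism classes of pairs $(A,\theta)$.

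All statements concern the infinite plane and strictly finite depth. Maximally mixed ancillas, which are the trivial gauge qudits, are used even when both codes are subspace codes. We make no claim about equivalence with pure ancillas only.

\subsection{Idea of the proof and organization of the paper}\label{subsec:idea}

For each generator of $A$, choose Pauli operators that move it one step horizontally, move it one step vertically, and fuse the appropriate number of its copies to the vacuum. These define a map $j\colon N\to P$ from a free module of formal strings, which depends only on $A$, to the module $P$ of Pauli operators. Their commutators form an alternating form $h$ on $N$. From $(N,h)$ alone we build a model state, whose stabilizers are the closed strings. Two facts then give~\eqref{eq:question}.

The first is that \emph{a code is equivalent to its string model}. A Clifford circuit turns the model, together with gauge qudits, into a copy of the code whose stabilizer signs are random and are recorded in a classical register. Because $j$ is bijective on anyons, the signs can be corrected locally, and the allowed configurations of the register are dual to a Cohen--Macaulay module. Using the Bass--Heller--Swan theorem, we show that such a register can be reversibly and locally recoded as independent random symbols (Proposition~\ref{prop:shift}).

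The second is that \emph{the spins determine the string model}. Two forms $h,h'$ with the same spins differ by terms that involve the endpoints of a string (Lemma~\ref{lem:rigidity}). Closed strings have no endpoints, so the two models can be chosen to have identical stabilizers.

For the converse, we pull back string operators along a circuit or a channel. The resulting operators are no longer Pauli, and their endpoints could carry superpositions of anyons. The T-junction relation forces each endpoint to carry a single anyon, with the correct spin (Proposition~\ref{prop:pullback}).

Section~\ref{sec:prelim} fixes conventions and recalls the commutative algebra that we need. Section~\ref{sec:codes} defines codes and their anyons. Sections~\ref{sec:comparison} and~\ref{sec:rigidity} prove the two facts above, and Section~\ref{sec:pullback} proves the converse. Section~\ref{sec:proof} assembles the Main Theorem. Section~\ref{sec:mixed} deduces the classification of mixed-state phases, and Section~\ref{sec:examples} discusses three examples. Appendix~\ref{app:clifford} constructs the Clifford-inequivalent codes.

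\section{Conventions and preliminaries}\label{sec:prelim}

We describe Pauli operators by modules over Laurent polynomial rings, as in~\cite{Haah13,RY}. We write $\ee(t)=e^{2\pi it}$ for $t\in\Q/\Z$.

\begin{convention}\label{conv:modules}
The lattice $\Lambda\cong\Z^2$ is written multiplicatively, with generators $x,y$. A \emph{module} is a finitely generated $\Z[\Lambda]$-module annihilated by a positive integer. We put $R=(\Z/n)[\Lambda]$, where $n$ annihilates the modules under discussion. A module is \emph{constant} if it is isomorphic to $N^0[\Lambda]$ for a finite Abelian group $N^0$. \emph{Coarse-graining} means replacing $x,y$ by $x^k,y^k$ and treating each $k\times k$ block as one site.
\end{convention}

\begin{convention}\label{conv:forms}
We write $M^\vee=\Hom_\Z(M,\Q/\Z)$ for the compact group of all characters of a module $M$. A character $\varphi$ is \emph{local} if, for each $m$, we have $\varphi(\lambda m)=0$ for all but finitely many $\lambda\in\Lambda$. The local characters form a module $M^*$. Sending $\varphi$ to the map $m\mapsto\sum_\lambda n\varphi(\lambda^{-1}m)\lambda$ identifies $M^*$ with $\Hom_R(M,R)$, up to the involution $\lambda\mapsto\lambda^{-1}$.

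A \emph{form} on $M\times M'$ is a biadditive $\Lambda$-invariant map $h\colon M\times M'\to\Q/\Z$ such that each $h(m,\cdot)$ is local. A form on $M\times M$ is \emph{alternating} if $h(m,m)=0$ for all $m$. A \emph{refinement} of $h$ is a form $c$ with
\[
h(m,m')=c(m,m')-c(m',m).
\]
Every alternating form on a constant module has a refinement. Indeed, write $N^0$ as a sum of cyclic groups, and give the translates of their generators a translation-invariant total order. On these generators, put $c(m,m')=h(m,m')$ if $m<m'$, and $c(m,m')=0$ otherwise.
\end{convention}

\begin{convention}\label{conv:pauli}
The \emph{register} of a constant module $N=N^0[\Lambda]$ has, at each site, one qudit for each factor in a cyclic decomposition of $N^0$. Its \emph{Pauli module} is
\[
P(N)=N\oplus N^*,\qquad \omega\bigl((m,\varphi),(m',\varphi')\bigr)=\varphi(m')-\varphi'(m).
\]
An element $p=(m,\varphi)$ determines the Pauli operator $W(p)\propto X(m)Z(\varphi)$ up to a phase, and
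\[
W(p)W(p')=\ee(\omega(p,p'))\,W(p')W(p).
\]
Every local character of $P(N)$ is $\omega(p,\cdot)$ for a unique $p$. The joint eigenstates of the operators $X(m)$ are the product states $|\chi\rangle$, $\chi\in N^\vee$, with eigenvalues $\ee(\chi(m))$.
\end{convention}

\subsection{Circuits and channels}

States are states on the algebra $\cA$ of finitely supported operators, and $\tau$ denotes the maximally mixed state. A \emph{circuit} consists of finitely many layers of disjoint unitary gates of bounded range. Commuting gates of bounded range, with boundedly many near each site, can always be arranged into a circuit.

\begin{definition}\label{def:equivalence}
A state is \emph{trivial} if it is a periodic product state in which each qudit is either maximally mixed or in the state $X=1$.
\begin{enumerate}
\item We write $\rho\approx\rho'$ if there are trivial states $\sigma,\sigma'$ such that $\rho\otimes\sigma$ and $\rho'\otimes\sigma'$ are states of the same qudits and are related by a circuit. This is a \emph{periodic Clifford equivalence} if the gates are Clifford and the action of the circuit on the Pauli module commutes with a finite-index subgroup of $\Lambda$.
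\item We write $\rho\to\rho'$ if $\rho'$ is obtained from $\rho\otimes\sigma$, with $\sigma$ trivial, by applying a circuit and discarding qudits.
\end{enumerate}
\end{definition}

Both relations are transitive, and $\rho\approx\rho'$ implies $\rho\to\rho'$.

A unital $*$-homomorphism $\alpha\colon\cA'\to\cA$ is \emph{locality-preserving} if it enlarges supports by a bounded distance. The inverse of a bijective such map is again locality-preserving, since supports are detected by commutators. A module map between Pauli modules that preserves $\omega$ lifts to a locality-preserving homomorphism, which we call \emph{Clifford}: one lifts the image of each single-qudit $X$ and $Z$, choosing its phase so that it has the required order. The following is the swap argument of Arrighi, Nesme and Werner~\cite{ANW}.

\begin{lemma}\label{lem:swap}
Let $\alpha\colon\cA'\to\cA$ be locality-preserving, and let $\rho$ be a state of $\cA$. Then $\rho\to\rho\circ\alpha$. If $\alpha$ is bijective, then $\rho\approx\rho\circ\alpha$, and the equivalence is periodic Clifford if $\alpha$ is Clifford.
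\end{lemma}

\begin{proof}
Apply $\id\otimes\alpha$ to the on-site swap gates of $\cA'\otimes\cA'$. We obtain commuting gates of bounded range in $\cA'\otimes\cA$, whose circuit exchanges $O\otimes1$ with $1\otimes\alpha(O)$. It therefore takes $\tau\otimes\rho$ to a state whose restriction to $\cA'$ is $\rho\circ\alpha$. If $\alpha$ is bijective, it preserves the unique trace, and the resulting state is $(\rho\circ\alpha)\otimes\tau$. If $\alpha$ is moreover Clifford, so are the gates.
\end{proof}

\subsection{Cohen--Macaulay modules}

The ring $\Z[\Lambda]$ is regular of dimension three. The ring $R$ is Gorenstein, and its maximal ideals have height two and finite residue fields. We call a module $M$ \emph{Cohen--Macaulay} (CM) if $\Ext^i_R(M,R)=0$ for all $i\geq1$. The following properties are standard; see~\cite[Chs.~1--3]{BH}.

\begin{fact}\label{fact:CM}\leavevmode
\begin{enumerate}
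\item $\Ext^i_R(M,R)\cong\Ext^{i+1}_{\Z[\Lambda]}(M,\Z[\Lambda])$, and this vanishes for $i>2$. Thus $M$ is CM if and only if its projective dimension over $\Z[\Lambda]$ is at most one. In particular, the condition is independent of $n$.
\item Constant modules and all duals $M^*$ are CM. A CM module is reflexive.
\item If $T$ is a submodule of a CM module, then $\Ext^2_R(T,R)=0$.
\item If $A$ is a finite module, then $\Hom_R(A,R)=\Ext^1_R(A,R)=0$.
\end{enumerate}
\end{fact}

\begin{fact}[Bass--Heller--Swan~\cite{BHS}, Swan~\cite{Swan}]\label{fact:K}\leavevmode
\begin{enumerate}
\item Finitely generated projective $\Z[\Lambda]$-modules are stably free.
\item After an identity block is added, every invertible matrix over $\Q[\Lambda]$ is a product of elementary matrices and a diagonal matrix with entries in $\Q^\times\Lambda$.
\item Finitely generated projective $\FF_p[\Lambda]$-modules are free. Hence, for square-free $n$, every CM module over the regular ring $R$ is projective and constant.
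\end{enumerate}
\end{fact}

\section{Codes and their anyons}\label{sec:codes}

Let $P$ be a Pauli module, and let $S\subseteq P$ be a submodule with $\omega(S,S)=0$. Since the circle group is divisible, we can choose phases with $W(s+s')=W(s)W(s')$ on $S$. The \emph{state of $S$} is defined by $\rho(W(s))=1$ for $s\in S$ and $\rho(W(p))=0$ for $p\notin S$. Two choices of phases differ by a character of $S$. This character extends to $P$, so the two states differ by one layer of single-qudit Pauli gates. We may therefore choose the phases freely.

The next definition is that of~\cite[\S2.2]{Bombin14}, and is equivalent to~\cite[Def.~1]{ECDSTW}.

\begin{definition}\label{def:code}
A translation-invariant \emph{topological subsystem code}, or simply a \emph{code}, is a submodule $S\subseteq P$ with $S\subseteq S^\perp$ and $S^{\perp\perp}=S$. Its gauge group is $G=S^\perp$, and its code state is the state of $S$. The \emph{syndrome map} and the \emph{anyon group} are
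\[
\partial\colon P\to G^*,\quad \partial p=\omega(p,\cdot)|_G,\qquad\qquad A=\coker\partial .
\]
\end{definition}

\begin{lemma}\label{lem:finite}
The kernel of $\partial$ is $S$, the module $G^*$ is CM, and $A$ is finite.
\end{lemma}

\begin{proof}
The kernel is $G^\perp=S$, and $G^*$ is CM by Fact~\ref{fact:CM}(2). Put $T=P/S$. Then $G=T^*$, and $\partial$ induces the biduality map $T\to T^{**}$. This map is injective, so $T$ embeds in a free $R$-module. At a prime of height at most one, $T$ is therefore maximal Cohen--Macaulay over a Gorenstein local ring, and hence reflexive. So $A$ is supported at maximal ideals, and it is finite.
\end{proof}

We will compare codes with simpler objects, in which the commutator form may be degenerate.

\begin{definition}\label{def:system}
A \emph{string system} consists of a module map $\partial\colon N\to E$ and an alternating form $h$ on $N$, such that $N$ is constant, $E$ is CM, $A=\coker\partial$ is finite, and $h$ vanishes on $L\times L$, where $L=\ker\partial$. We put $T=\partial N$. A \emph{morphism} of string systems is a pair of module maps $j\colon N\to N'$ and $j_E\colon E\to E'$ with $\partial'j=j_E\partial$ and $h'(jm,jm')=h(m,m')$.
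\end{definition}

By Lemma~\ref{lem:finite}, a code is a string system with $N=P$, $E=G^*$, $L=S$ and $h=\omega$. In any string system, restriction $E^*\to T^*$ is bijective by Fact~\ref{fact:CM}(4). So a form with an argument in $T$ extends uniquely to $E$ in that argument. In particular, there is a unique form $b$ on $L\times E$ with
\begin{equation}\label{eq:b}
h(z,m)=b(z,\partial m)\qquad(z\in L,\ m\in N).
\end{equation}

From now on we coarse-grain so that $\Lambda$ acts trivially on $A$. We define the spin by the T-junction of Levin and Wen~\cite{LW}, as in~\cite{Bombin14,ECDSTW,RY}. Put $\lambda_1=x$, $\lambda_2=y$ and $\lambda_3=x^{-1}$. For $a\in A$, choose a representative $\eps\in E$ and \emph{short strings} $w_i\in N$ with $\partial w_i=(1-\lambda_i)\eps$. Set
\begin{equation}\label{eq:spin}
U_i=\sum_{k=0}^{\ell-1}\lambda_i^kw_i,\qquad
\theta(a)=h(U_1,U_2)+h(U_2,U_3)+h(U_3,U_1).
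\end{equation}
The three rays diverge, so this sum is independent of $\ell$ for large $\ell$. We write $\theta_h$ when the form needs to be indicated.

\begin{lemma}\label{lem:spin}
The spin $\theta$ is a well-defined quadratic form on $A$. It is additive in $h$, and it is preserved by morphisms and by coarse-graining. If $w_i$ and $w_i'$ are short strings for $a$ and $a'$, then
\begin{equation}\label{eq:braiding}
\theta(a+a')-\theta(a)-\theta(a')=\sum_{\lambda\in\Lambda}h(\lambda w_1,w_2').
\end{equation}
\end{lemma}

\begin{proof}
Only finitely many pairs of short strings on distinct rays pair nontrivially, so we may let the three lengths tend to infinity separately. For fixed $z\in L$ and a sufficiently long ray, \eqref{eq:b} gives $h(z,U_j)=b(z,\eps)$, which does not depend on $j$. Replacing $w_i$ by $w_i+z$ changes~\eqref{eq:spin} by
\[
\sum_k\bigl(h(\lambda_i^kz,U_{i+1})-h(\lambda_i^kz,U_{i-1})\bigr)=0,
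\]
where indices are taken modulo three. If $\eps$ is replaced by $\eps+\partial m$, we may replace $w_i$ by $w_i+(1-\lambda_i)m$. Then $U_i$ changes by $m-\lambda_i^\ell m$. The distant term contributes nothing, and the terms containing $m$ cancel because $h$ is alternating. So $\theta$ is well defined. The identity $\theta(ka)=k^2\theta(a)$, additivity in $h$, and the two invariance properties are now immediate from~\eqref{eq:spin}.

The left side of~\eqref{eq:braiding} is $\sum_i\bigl(h(U_i,U'_{i+1})+h(U'_i,U_{i+1})\bigr)$. Translate the primed data by $x^ky^{-k}$, which does not change $a'$. For large $k$, the only primed and unprimed rays that approach each other are $U_2'$ and $U_1$. They cross far from their ends, and $h(U_1,U_2')$ is the right side of~\eqref{eq:braiding}. This expression is biadditive, so $\theta$ is quadratic.
\end{proof}

Stacking codes adds their anyon theories. For a trivial state, $P/S$ is constant and hence reflexive, so $A=0$. Thus ancillas do not change $(A,\theta)$.

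\section{The string model of a code}\label{sec:comparison}

\subsection{Disentangling a classical register}

A \emph{full shift} is a space $N^\vee$ with $N$ constant. A \emph{local map} between duals of modules is a continuous $\Lambda$-equivariant map, not necessarily additive. By the Curtis--Hedlund--Lyndon theorem~\cite{Hedlund}, a local map from a closed invariant subset of a full shift to a full shift is given by a rule of finite range. In particular, it extends to the ambient full shift. We write $Y\simeq Y'$ if there is a bijective local map $Y\to Y'$ that preserves $0$ and Haar measure.

For a quotient $M=N/K$ of a constant module, we regard $M^\vee$ as a subgroup of $N^\vee$ and put
\[
\mu_M=\int_{M^\vee}|\chi\rangle\langle\chi|\,d\chi .
\]
This is the state of $K\oplus0\subseteq P(N)$.

\begin{lemma}\label{lem:split}
Let $0\to C\to M_1\to M_2\to0$ be an exact sequence of modules, with $C$ constant and $M_2$ CM. Then $M_1^\vee\simeq M_2^\vee\times C^\vee$.
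\end{lemma}

\begin{proof}
Choose $n$ annihilating $M_1$, and embed $C^0$ in $(\Z/n)^k$. The inclusion $C\to R^k$ extends to $M_1$, since $\Ext^1_R(M_2,R)=0$. Dually, the composite $(R^k)^\vee\to M_1^\vee\to C^\vee$ is a surjection acting site by site. It has a set-theoretic section that acts site by site and preserves $0$. We thus obtain a local section $\Gamma$ of $M_1^\vee\to C^\vee$ with $\Gamma(0)=0$. The required map is $(\chi,\xi)\mapsto\chi+\Gamma(\xi)$. It preserves Haar measure because it is a translation on each fiber.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $M=N/K$ be a CM quotient of a constant module.
\begin{enumerate}
\item There are full shifts $B,B'$ with $M^\vee\times B\simeq B'$.
\item There are a finitely generated free $R$-module $F$, a module map $\iota\colon M\to F$ and a local map $\Gamma\colon M^\vee\to F^\vee$ such that $\Gamma(\chi)\circ\iota=\chi$ for all $\chi\in M^\vee$.
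\item The state $\mu_M$ is equivalent to a trivial state.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Facts~\ref{fact:CM}(1) and~\ref{fact:K}(1), $M=\coker D$ for an injective square matrix $D$ over $\Z[\Lambda]$. Since $M\otimes\Q=0$, the matrix is invertible over $\Q[\Lambda]$. We add an identity block and factor $D$ as in Fact~\ref{fact:K}(2). Every elementary matrix over $\Q[\Lambda]$ is conjugate, by a rational diagonal matrix, to an elementary matrix over $\Z[\Lambda]$. Clearing the denominators of the diagonal factors, we find an integer $\nu>0$ with
\[
\nu D=D_1\cdots D_t,
\]
where each $D_i$ is either invertible over $\Z[\Lambda]$ or diagonal with nonzero integer entries. Put $M_i=\coker(D_1\cdots D_i)$ and $M_0=0$. These modules are CM, and there are exact sequences
\[
0\to\coker D_i\to M_i\to M_{i-1}\to0,\qquad
0\to\coker(\nu\cdot\id)\to M_t\to M\to0,
\]
whose left terms are constant. By Lemma~\ref{lem:split} and induction, $M_t^\vee\simeq B'$ for a full shift $B'$. The last sequence gives $M_t^\vee\simeq M^\vee\times B$ for a full shift $B$.

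(2) By (1), there are local maps $i\colon M^\vee\to B'$ and $\pi\colon B'\to M^\vee$ with $\pi i=\id$ and $\pi(0)=0$. Consider the locally constant functions $B'\to\frac1n\Z/\Z\cong\Z/n$ that vanish at $0$. They have a $\Z/n$-basis consisting of the indicator functions of the events that prescribe nonzero symbols on a nonempty finite set of sites. The group $\Lambda$ permutes this basis freely, so these functions form a free $R$-module. Define $\iota(m)$ to be the function $\xi\mapsto\pi(\xi)(m)$. The image of $\iota$ lies in a finitely generated free submodule $F$. Let $\Gamma(\chi)\in F^\vee$ be evaluation at $i(\chi)$. Then $\Gamma$ is local, and $\Gamma(\chi)(\iota m)=\pi(i\chi)(m)=\chi(m)$.

(3) We use Bennett's uncomputation~\cite{Bennett}. Let $g\colon M^\vee\times B\to B'$ be the map from (1), and extend it to a local map $\tilde g$ on $N^\vee\times B$. On configurations $(\xi,\xi')\in(N^\vee\times B)\times B'$, first add $\tilde g(\xi)$ to $\xi'$, and then subtract $g^{-1}(\xi')$ from $\xi$. Each step is a product of commuting controlled gates of bounded range. For $\xi\in M^\vee\times B$, the circuit sends $(\xi,0)$ to $(0,g(\xi))$. Since $g$ preserves Haar measure, it takes $\mu_M\otimes\tau\otimes|0\rangle\langle0|$ to $|0\rangle\langle0|\otimes|0\rangle\langle0|\otimes\tau$. Here $|0\rangle$ is the state $\chi=0$, in which every $X$ equals $1$.
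\end{proof}

\subsection{Comparison with the string model}

\begin{definition}\label{def:model}
Let $(\partial\colon N\to E,\,h)$ be a string system, and let $c$ be a refinement of $h$. The \emph{string model} $\rho_c$ is the state of
\[
S_c=\{(z,c(z,\cdot)):z\in L\}\subseteq P(N).
\]
\end{definition}

The form $\omega$ vanishes on $S_c$ because $h$ vanishes on $L\times L$.

\begin{proposition}\label{prop:comparison}
Let $(j,j_E)$ be a morphism from a string system to a code $S\subseteq P$ with code state $\rho$, and suppose that it is bijective on anyon groups. Then $\rho_c\approx\rho$ for every refinement $c$. If $n$ can be taken square-free, the equivalence is periodic Clifford.
\end{proposition}

\begin{proof}
\emph{Step 1. We may assume that $j(L)=S$.}
We always have $j(L)\subseteq S$. Choose a surjection $j_1\colon N_1\to S$ from a finitely generated free $R$-module. Replace $N$, $\partial$ and $j$ by $N\oplus N_1$, $\partial\oplus0$ and $j+j_1$, and replace $h$ by the pullback of $\omega$. A refinement of the new form is
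\[
c^+(m+m_1,m'+m_1')=c(m,m')+\omega(jm,j_1m_1').
\]
The last term vanishes for $m\in L$, so $S_{c^+}=S_c\oplus(N_1\oplus0)$. The string model has only acquired trivial ancillas.

\emph{Step 2. Coupling the model to the qudits of the code.}
Define an automorphism of $P(N)\oplus P$ by
\[
\Psi(m,\varphi,p)=\bigl(m,\ \varphi-c(m,\cdot)-\omega(p,j\,\cdot),\ p+jm\bigr).
\]
It preserves the commutator form. Indeed, the terms involving $c$ contribute $-h(m,m')$, which cancels $\omega(jm,jm')$, and the mixed terms cancel in pairs. The map $\Psi$ sends $S_c\oplus0$ to $\{(z,0,jz):z\in L\}$. By Lemma~\ref{lem:swap}, $\rho_c\otimes\tau$ is equivalent to the state $\rho_1$ with stabilizers $X(z)\otimes W(jz)$, $z\in L$.

Put $K=L\cap\ker j$ and $M=N/K$, and identify $S$ with $L/K\subseteq M$. For $\chi\in M^\vee$, let $\rho_\chi$ be the state of $S$ with the modified phases $\rho_\chi(W(jz))=\ee(-\chi(z))$. Then
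\begin{equation}\label{eq:mixture}
\rho_1=\int_{M^\vee}|\chi\rangle\langle\chi|\otimes\rho_\chi\,d\chi .
\end{equation}
To check this, evaluate the right side on $X(m)Z(\varphi)\otimes W(p)$. The result is zero unless $\varphi=0$ and $p=jz$ for some $z\in L$. In that case it is $\int\ee(\chi(m-z))\,d\chi$, which is $1$ if $m-z\in K$ and $0$ otherwise. These are the values of $\rho_1$.

\emph{Step 3. The module $M$ is CM.}
Put $T_P=P/S$. As $E$ and $G^*$ are CM, there are natural isomorphisms $\Ext^1_R(T,R)\cong\Ext^2_R(E/T,R)$ and $\Ext^1_R(T_P,R)\cong\Ext^2_R(G^*/T_P,R)$. By hypothesis, $j$ therefore induces an isomorphism
\begin{equation}\label{eq:extiso}
\Ext^1_R(T_P,R)\xrightarrow{\ \sim\ }\Ext^1_R(T,R).
\end{equation}
Moreover, $S$ is CM, because $\Ext^i_R(S,R)\cong\Ext^{i+1}_R(T_P,R)=0$ for $i\geq1$ by Fact~\ref{fact:CM}.

The map $j$ induces a morphism from $0\to S\to M\to T\to0$ to $0\to S\to P\to T_P\to0$ that is the identity on $S$. So the connecting maps of the exact sequences
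\begin{gather*}
\Hom_R(P,R)\to\Hom_R(S,R)\to\Ext^1_R(T_P,R)\to0,\\
\Hom_R(M,R)\to\Hom_R(S,R)\to\Ext^1_R(T,R)\to\Ext^1_R(M,R)\to0
\end{gather*}
are identified by~\eqref{eq:extiso}. Hence $\Ext^1_R(M,R)=0$. Also $\Ext^2_R(M,R)=0$, since this holds for $S$ and $T$. Thus $M$ is CM. The two connecting maps have the same kernel, so any module map $S\to R$ that extends to $M$ also extends to $P$.

\emph{Step 4. Correcting the phases.}
Take $\iota\colon M\to F$ and $\Gamma$ from Proposition~\ref{prop:shift}(2). By Step 3, $\iota|_S$ extends to a module map $\tilde\iota\colon P\to F$. The local map $r(\chi)=\Gamma(\chi)\circ\tilde\iota$ from $M^\vee$ to $P^\vee$ satisfies
\begin{equation}\label{eq:correction}
r(\chi)(jz)=\chi(z)\qquad(z\in L,\ \chi\in M^\vee).
\end{equation}
Extend $r$ to a local map $N^\vee\to P^\vee$. On the Pauli operators at a site $v$, the character $r(\chi)$ equals $\omega(p_v(\chi),\cdot)$, where $p_v(\chi)$ is supported at $v$ and depends only on the coordinates of $\chi$ near $v$. Apply $W(p_v(\chi))$, controlled by these coordinates, at every site $v$. The gates commute, so they form a circuit. By~\eqref{eq:correction}, pulling back along this circuit takes $|\chi\rangle\langle\chi|\otimes\rho_\chi$ to $|\chi\rangle\langle\chi|\otimes\rho$ for each $\chi\in M^\vee$. By~\eqref{eq:mixture} and Proposition~\ref{prop:shift}(3),
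\[
\rho_c\approx\rho_1\approx\mu_M\otimes\rho\approx\rho .
\]

\emph{Step 5. The square-free case.}
By Fact~\ref{fact:K}(3), $M$ is now projective and constant. So $N\cong K\oplus M$, and $K$ is constant as well. In Step 4, take $\iota$ to be a split injection and $\Gamma$ to be the dual of a retraction, and extend $r$ using the splitting of $N$. Then $r$ is additive, and each controlled gate can be chosen to be a product of controlled-$X$ and controlled-$Z$ gates. Finally, the isomorphism $P(N)\cong P(K)\oplus P(M)$ takes $\mu_M$ to a trivial state. Hence every step is a periodic Clifford equivalence.
\end{proof}

\section{Rigidity of string commutators}\label{sec:rigidity}

Let $A$ be a finite Abelian group annihilated by $n$, with trivial $\Lambda$-action. Write it as a direct sum of cyclic groups, with generators $a_k$ of orders $n_k$. Let $F_A$ be the free $R$-module on symbols $\eps_k$, and let $N_A$ be the free $R$-module on symbols $u_k,v_k,q_k$. The \emph{standard complex} of $A$ is
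\begin{equation}\label{eq:standard}
\partial\colon N_A\to F_A,\qquad
\partial u_k=(1-x)\eps_k,\quad \partial v_k=(1-y)\eps_k,\quad \partial q_k=n_k\eps_k .
\end{equation}
Its cokernel is $A$. Its kernel $L$ is generated by the elements
\begin{align*}
z_k^0&=(1-y)u_k-(1-x)v_k,& z_k^1&=n_ku_k-(1-x)q_k,\\
z_k^3&=(n/n_k)\,q_k,& z_k^2&=n_kv_k-(1-y)q_k .
\end{align*}
Indeed, for an element of $L$, the coefficient of $q_k$ evaluated at $x=y=1$ is a multiple of $n/n_k$. This coefficient can therefore be removed using $z_k^1,z_k^2,z_k^3$. What remains is a combination of the $z_k^0$, since $1-x,1-y$ is a regular sequence in $R$. We will use the relations
\begin{equation}\label{eq:relations}
n_kz_k^0=(1-y)z_k^1-(1-x)z_k^2,\qquad (1-x)z_k^3=-(n/n_k)z_k^1 .
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $h$ be an alternating form on $N_A$ that vanishes on $L\times L$, and suppose that $\theta_h=0$. Then there is a form $\delta$ on $F_A\times N_A$ such that
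\begin{equation}\label{eq:null}
h(m,m')=\delta(\partial m,m')-\delta(\partial m',m).
\end{equation}
\end{lemma}

\begin{proof}
We first extend the form $b$ of~\eqref{eq:b} from $L\times F_A$ to $N_A\times F_A$. For any form $g$, put
\[
\langle m,m'\rangle_g=\sum_\lambda n\,g(\lambda^{-1}m,m')\,\lambda\in R .
\]
This is $R$-linear in $m$, and $\langle m,\lambda m'\rangle_g=\lambda^{-1}\langle m,m'\rangle_g$. Since $F_A$ is free, it suffices to extend each of the module maps $\phi=\langle\cdot,\eps_l\rangle_b\colon L\to R$ to $N_A$.

By~\eqref{eq:b} applied to $(z_k^0,v_l)$ and its translates,
\[
(1-y)\langle u_k,v_l\rangle_h-(1-x)\langle v_k,v_l\rangle_h=(1-y^{-1})\,\phi(z_k^0).
\]
Set $x=1$, cancel the nonzerodivisor $1-y$, and set $y=1$. This shows that the value of $\phi(z_k^0)$ at $x=y=1$ is $-n\sum_\lambda h(\lambda u_k,v_l)$. It vanishes by~\eqref{eq:braiding}, because $\theta_h=0$. Hence
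\[
\phi(z_k^0)=(1-y)r_k-(1-x)r_k'\qquad\text{for some }r_k,r_k'\in R .
\]
Subtracting the restriction of the map $u_k\mapsto r_k$, $v_k\mapsto r_k'$, $q_k\mapsto0$, we may assume that $\phi(z_k^0)=0$ for all $k$. The first relation in~\eqref{eq:relations} and regularity now give
\[
\phi(z_k^1)=-(1-x)r_k'',\qquad \phi(z_k^2)=-(1-y)r_k''\qquad\text{for some }r_k''\in R .
\]
After subtracting the restriction of the map $u_k,v_k\mapsto0$, $q_k\mapsto r_k''$, we have $\phi(z_k^i)=0$ for $i=0,1,2$. The second relation gives $(1-x)\phi(z_k^3)=0$, so $\phi=0$. Thus the original map $\phi$ extends, and $b$ extends to a form $\gamma$ on $N_A\times F_A$.

Now put
\[
h_1(m,m')=h(m,m')-\gamma(m,\partial m')+\gamma(m',\partial m).
\]
This alternating form vanishes if either argument lies in $L$. It descends to $T\times T$, and extends uniquely to a form $\kappa$ on $F_A\times F_A$. By uniqueness, $\kappa(\eps,\eps')=-\kappa(\eps',\eps)$, and in particular $2\kappa(\eps,\eps)=0$.

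We compute the spin of $h_1$ in two ways. Take any $\eps\in F_A$, with class $a$, and form the rays of~\eqref{eq:spin}, so that $\partial U_i=\eps-\lambda_i^\ell\eps$. For $i\neq j$ and large $\ell$ we have $\gamma(U_i,\partial U_j)=\gamma(U_i,\eps)$. The terms involving $\gamma$ therefore cancel in the cyclic sum, and $\theta_{h_1}(a)=\theta_h(a)=0$. On the other hand, $h_1(U_i,U_j)=\kappa(\eps,\eps)$ for $i\neq j$, so $\theta_{h_1}(a)=3\kappa(\eps,\eps)=\kappa(\eps,\eps)$. Thus $\kappa$ is alternating, and it has a refinement $c_0$. The form
\[
\delta(\eps,m')=c_0(\eps,\partial m')-\gamma(m',\eps)
\]
satisfies~\eqref{eq:null}.
\end{proof}

\begin{corollary}\label{cor:same}
Let $h,h'$ be alternating forms on $N_A$ that vanish on $L\times L$, with $\theta_h=\theta_{h'}$. Then they have refinements $c,c'$ with $S_c=S_{c'}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:rigidity} to $h'-h$. If $c$ refines $h$, then $c'(m,m')=c(m,m')+\delta(\partial m,m')$ refines $h'$, and $c'(z,\cdot)=c(z,\cdot)$ for $z\in L$.
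\end{proof}

\section{Pulling back anyons}\label{sec:pullback}

That strong symmetries pull back along a local channel is the starting point of~\cite{EC,Lessa}. We need the following precise consequence, which includes the anyons that braiding cannot detect.

\begin{proposition}\label{prop:pullback}
Let $\rho,\rho'$ be code states, and let $\alpha\colon\cA'\to\cA$ be a locality-preserving homomorphism with $\rho\circ\alpha=\rho'$. Then $\alpha$ induces a spin-preserving homomorphism $\alpha_*\colon A'\to A$, which is bijective if $\alpha$ is bijective.
\end{proposition}

We first fix notation. We use configurations of linear size $\ell\to\infty$. The word \emph{near} refers to distances bounded independently of $\ell$, and \emph{far} to distances that tend to infinity. Let $\Omega$ be the cyclic vector of the GNS representation of $\rho$. Up to a phase, $W(p)\Omega$ depends only on the syndrome $\partial p$, and vectors with distinct syndromes are orthogonal. Each unit vector therefore defines a probability distribution of syndromes. Fix finitely many generators of the module $G$. The \emph{support} of an element of $G^*$ is the set of positions of the translated generators on which it is nonzero. We use three elementary properties.
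\begin{itemize}
\item[(L1)] If the support of $\eps\in G^*$ consists of parts that are far apart, then $\eps$ is a sum of elements of $G^*$ supported on these parts. This holds because the relations among the generators are generated by translates of finitely many relations.
\item[(L2)] The state of any vector $W(p)\Omega$ factorizes over regions that are far apart. Indeed, if $p_1+p_2\in S$ and the two supports are far apart, then each $p_i$ commutes with every generator of $G$, and so lies in $S$. Conjugation by $W(p)$ preserves this factorization.
\item[(L3)] An element of $\partial P$ supported near a site is the syndrome of a Pauli operator supported near that site. This holds because there are finitely many such elements up to translation.
\end{itemize}

Let $a\in A$ have representative $\eps$ and short strings $w_1,w_2$, and put $w_3=-x^{-1}w_1$. For a lattice path $\gamma$ from $\xi$ to $\eta$, multiplying the translated short strings along $\gamma$ gives a Pauli operator $W^a_\gamma$ with syndrome $\xi\eps-\eta\eps$. Paths with the same ends give operators that differ by a stabilizer, up to a phase.

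Fix $a'\in A'$ and put $V_\gamma=\alpha(W^{a'}_\gamma)$. The image of a stabilizer of $\rho'$ is a unitary with expectation value $1$ in $\rho$, so it fixes $\Omega$. Hence $V_\gamma\Omega$ depends, up to a phase, only on the ends of $\gamma$.

Let $\eta_0$ be the origin, and let $\eta_1=(\ell,0)$, $\eta_2=(0,\ell)$ and $\eta_3=(-\ell,0)$. We write $V_i$ and $W_i=W_i^a$ for the operators along the straight segment from $\eta_0$ to $\eta_i$. By~\eqref{eq:spin},
\begin{equation}\label{eq:T}
V_1V_2^*V_3=\ee(-\theta'(a'))\,V_3V_2^*V_1,\qquad
W_1W_2^*W_3=\ee(-\theta(a))\,W_3W_2^*W_1 .
\end{equation}
Let $\gamma_{23}$ run from $\eta_2$ to $\eta_3$ through the corner $(-\ell,\ell)$, and let $\gamma_{21}$ run from $\eta_2$ to $\eta_1$ through the corner $(\ell,\ell)$. These paths are far from the first and the third segment, respectively.

\begin{lemma}\label{lem:sharp}
There is a unique $a\in A$ such that, for all large $\ell$,
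\begin{equation}\label{eq:ends}
\begin{aligned}
V_1\Omega&=O_{01}W_1\Omega,&\qquad V_2^*V_3\Omega&=O_{23}W_2^*W_3\Omega,\\
V_3\Omega&=O_{03}W_3\Omega,& V_2^*V_1\Omega&=O_{21}W_2^*W_1\Omega,
\end{aligned}
\end{equation}
with $O_{ij}$ supported near $\{\eta_i,\eta_j\}$. The first equation alone determines $a$.
\end{lemma}

\begin{proof}
Every syndrome occurring in $V_\gamma\Omega$ is supported near the ends of $\gamma$. Indeed, let $g$ be a gauge generator beyond a fixed distance from both ends. We can deform $\gamma$ so that $V_\gamma$ and $W(g)$ have disjoint supports, and then every Pauli operator in the expansion of $V_\gamma$ commutes with $W(g)$. By (L1), the syndrome splits into two parts, one at each end, and their classes in $A$ are opposite.

Now consider the vector
\[
V_1V_2^*V_3\Omega\ \propto\ V_1V_{\gamma_{23}}\Omega\ \propto\ V_3V_{\gamma_{21}}\Omega,
\]
where we used~\eqref{eq:T}. Let $t_i\in A$ be the class of the part of its random syndrome near $\eta_i$. By the middle expression and (L2), the pair $(t_0,t_1)$ is independent of $(t_2,t_3)$, and $t_0+t_1=t_2+t_3=0$. By the last expression, $t_0+t_3=0$. So $t_0$ is independent of itself, and it takes a single value $a$. Thus $t_0=t_2=a$ and $t_1=t_3=-a$.

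In each equation of~\eqref{eq:ends}, every syndrome occurring on the left therefore differs from that of the Pauli string on the right by elements of $\partial P$ supported near the two ends. Property (L3) gives the operators $O_{ij}$. Prolonging the first segment does not affect the syndrome near $\eta_0$, so $a$ is independent of $\ell$. The first equation determines $a$ as the class of that syndrome.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pullback}]
Put $\alpha_*(a')=a$, with $a$ as in Lemma~\ref{lem:sharp}. Other choices of representatives and short strings change a string operator by a stabilizer and by Pauli operators near its ends. So the first equation of~\eqref{eq:ends} characterizes $\alpha_*$ independently of these choices. Since $\alpha$ induces an isometry of GNS spaces that intertwines the algebras, this characterization gives $(\alpha\circ\beta)_*=\alpha_*\circ\beta_*$ and $\id_*=\id$. In particular, $\alpha_*$ is bijective if $\alpha$ is.

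\emph{Additivity.}
The operator $V_\gamma$ is a product of unitaries of bounded range, one for each edge, which commute up to phases. Conjugation by $V_\gamma$ therefore enlarges supports by a bounded distance. For the same reason, its group commutator with a Pauli operator is supported near the places where $\gamma$ approaches that operator. Let $\gamma$ run from $\eta_0$ to $\eta_1$ through $(0,\ell)$ and $(\ell,\ell)$, and let $b=\alpha_*(b')$ for some $b'\in A'$. Then
\[
V_\gamma\,\alpha(W_1^{b'})\Omega=V_\gamma\,O\,W_1^b\Omega=O'\,W_1^bV_\gamma\Omega=O''\,W_1^bW_1^a\Omega,
\]
with $O,O',O''$ supported near $\{\eta_0,\eta_1\}$. The left side is $\alpha(W_1^{a'+b'})\Omega$ up to a phase. Hence $\alpha_*(a'+b')=a+b$.

\emph{Spin.}
Put $\psi=W_1W_2^*W_3\Omega$. We may write $W_2^*W_3\Omega=W_{\gamma_{23}}\Omega$ with a suitable phase, and $W_{\gamma_{23}}$ commutes with $V_1$, $W_1$ and $O_{01}$. By~\eqref{eq:ends},
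\[
V_1V_2^*V_3\Omega=O_{23}W_{\gamma_{23}}V_1\Omega=O_{01}O_{23}\,\psi .
\]
Likewise $V_3V_2^*V_1\Omega=O_{03}O_{21}W_3W_2^*W_1\Omega$. So~\eqref{eq:T} gives
\begin{equation}\label{eq:zeta}
O_{01}O_{23}\,\psi=\zeta\,O_{03}O_{21}\,\psi,\qquad \zeta=\ee\bigl(\theta(a)-\theta'(a')\bigr).
\end{equation}
We must show that $\zeta=1$.

Let $\cA_i$ be the algebra of a sufficiently large disc of fixed radius around $\eta_i$, and put $\cH_i=\cA_i\psi$. By (L2), \eqref{eq:zeta} is an equation between nonzero vectors of $\cH_0\otimes\cH_1\otimes\cH_2\otimes\cH_3$. The left side is a product across $01|23$, and the right side is a product across $03|21$. Hence both are products of four vectors. We can therefore choose $o_i\in\cA_i$ such that $O_{01}$, $O_{03}$, $O_{23}$ and $\zeta O_{21}$ act on $\psi$ as $o_0o_1$, $o_0o_3$, $o_2o_3$ and $o_2o_1$, respectively.

Each Pauli vector in~\eqref{eq:ends} differs from $\psi$ by a Pauli operator supported far from its two ends. For example, $\psi=W_{\gamma_{23}}W_1\Omega$. The same replacements are thus valid in~\eqref{eq:ends}, which becomes
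\begin{equation}\label{eq:factorized}
\begin{aligned}
V_1\Omega&=o_0o_1W_1\Omega,&\qquad V_2^*V_3\Omega&=o_2o_3W_2^*W_3\Omega,\\
V_3\Omega&=o_0o_3W_3\Omega,& \zeta\,V_2^*V_1\Omega&=o_2o_1W_2^*W_1\Omega .
\end{aligned}
\end{equation}

Finally, consider the path from $\eta_3$ to $\eta_1$ through $(-\ell,-\ell)$ and $(\ell,-\ell)$, which is far from the second segment. Let $\widehat V$ and $\widehat W$ be its string operators, with phases chosen so that $\widehat VV_3\Omega=V_1\Omega$ and $\widehat WW_3\Omega=W_1\Omega$. The left column of~\eqref{eq:factorized} gives
\[
o_0\bigl(\widehat Vo_3-o_1\widehat W\bigr)W_3\Omega=0 .
\]
By (L2), and since $o_0W_3\Omega\neq0$, we may cancel $o_0$. So $\widehat Vo_3W_3\Omega=o_1W_1\Omega$. As $\widehat V$ commutes with $V_2$, $W_2$ and $o_2$, we obtain
\[
V_2^*V_1\Omega=\widehat V\,V_2^*V_3\Omega=o_2W_2^*\,\widehat Vo_3W_3\Omega=o_2o_1W_2^*W_1\Omega .
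\]
Comparing with the last equation of~\eqref{eq:factorized}, we conclude that $\zeta=1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first construct the channels.

\begin{lemma}\label{lem:channel}
Let a standard complex $\partial\colon N\to F$, with a form $h$, be a string system. If it has a morphism $(j,j_E)$ to a code $S\subseteq P$ with code state $\rho$, then $\rho\to\rho_c$ for every refinement $c$ of $h$.
\end{lemma}

\begin{proof}
The module map
\[
P(N)\to P(N)\oplus P(F)\oplus P,\qquad
(m,\varphi)\mapsto\bigl((m,\varphi-c(m,\cdot)),\ (\partial m,0),\ jm\bigr)
\]
preserves the commutator form. The preimage of $(N\oplus0)\oplus0\oplus S$ consists of the pairs with $\varphi=c(m,\cdot)$ and $\partial m=0$, since $j(L)\subseteq S$. This preimage is $S_c$. So a Clifford homomorphism pulls back the product of a trivial state with $\rho$ to $\rho_c$, and Lemma~\ref{lem:swap} applies.
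\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\rho\to\rho'$. In the Heisenberg picture, the channel is a locality-preserving homomorphism $\alpha$ with $(\rho\otimes\sigma)\circ\alpha=\rho'$ for a trivial state $\sigma$. If $\rho\approx\rho'$, there is such an isomorphism after trivial states are added on both sides. Trivial states do not change the anyon theory, so Proposition~\ref{prop:pullback} proves the necessity in (1) and (2).

Conversely, let $f\colon A'\to A$ be spin-preserving. Let $n$ be the least common multiple of the qudit dimensions of both codes, and coarse-grain so that $\Lambda$ acts trivially on $A$ and $A'$. Take the standard complex~\eqref{eq:standard} of $A'$. Its terms are free over $R$, so $f$ lifts to a map of complexes $(j,j_E)$ into $P\to G^*$. Similarly, $\id_{A'}$ lifts to a map $(j',j'_E)$ into $P'\to G'^*$. Let $h$ and $h'$ be the pullbacks of the two commutator forms. They vanish on $L\times L$, because $j(L)\subseteq S$ and $j'(L)\subseteq S'$. By Lemma~\ref{lem:spin},
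\[
\theta_h=\theta\circ f=\theta'=\theta_{h'} .
\]
Corollary~\ref{cor:same} gives refinements $c,c'$ with $\rho_c=\rho_{c'}$. By Lemma~\ref{lem:channel} and Proposition~\ref{prop:comparison},
\[
\rho\to\rho_c=\rho_{c'}\approx\rho' .
\]
This proves (2). If $f$ is bijective, Proposition~\ref{prop:comparison} also gives $\rho\approx\rho_c$, which proves (1).

If all qudit dimensions are square-free, then so is $n$, and both equivalences are periodic Clifford. The remaining assertion of (3) is Proposition~\ref{prop:clifford}.
\end{proof}

\section{Relation with the theory of mixed-state phases}\label{sec:mixed}

Pairs $(A,\theta)$ correspond to pointed braided fusion categories, and spin-preserving homomorphisms are exactly the maps on simple objects induced by braided functors~\cite[\S8.4]{EGNO}. For code states, part (2) of the Main Theorem therefore shows that a finite-depth channel exists precisely when a braided functor exists in the opposite direction, in agreement with the proposal of~\cite{WWDES}. We now determine the phases defined by channels in both directions.

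An anyon $t$ is a \emph{transparent boson} if $\theta(a+t)=\theta(a)$ for all $a\in A$. We call $(A,\theta)$ \emph{reduced} if no nonzero direct summand of $A$ consists of transparent bosons. By splitting off such summands, we can write $A=A_{\mathrm{red}}\oplus A_0$, where $A_{\mathrm{red}}$ is reduced and $A_0$ consists of transparent bosons.

\begin{corollary}\label{cor:phases}
The theory $(A_{\mathrm{red}},\theta)$ is unique up to isomorphism. Two code states satisfy both $\rho\to\rho'$ and $\rho'\to\rho$ if and only if their reduced anyon theories are isomorphic.
\end{corollary}

\begin{proof}
The inclusion $A_{\mathrm{red}}\to A$ and the projection $A\to A_{\mathrm{red}}$ preserve spins. By the Main Theorem, it suffices to show that spin-preserving maps $f\colon A'\to A$ and $g\colon A\to A'$ between reduced theories are bijective. Since $A$ is finite, some positive power of $fg$ is idempotent. Its kernel is a direct summand, and the kernel of any spin-preserving map consists of transparent bosons. So this kernel is zero, and $fg$ is bijective. The same holds for $gf$.
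\end{proof}

\begin{remark}
For these states and for finite depth, Corollary~\ref{cor:phases} gives the precise form of the classification conjectured in~\cite{EC}. The whole anyon theory is too fine to be an invariant of two-way channels, as Section~\ref{subsec:dephased} shows. Its quotient by all transparent bosons is an invariant but is not complete, as Section~\ref{subsec:semion} shows. The conjecture of~\cite{EC} also covers non-Abelian theories and allows polylogarithmic depth, and we do not treat those cases.
\end{remark}

\section{Physical interpretation}\label{sec:examples}

A circuit preserves every anyon of a code. A channel can do two further things. It can forget anyons, which corresponds to an injective map $A'\to A$, and it can extend the theory by transparent bosons, which corresponds to a surjective one. By the Main Theorem, the anyon theories of code states can change in no other way. We illustrate this in three examples.

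\subsection{The three-fermion code}

For qubit codes, $A$ is a vector space over $\FF_2$ and $\theta$ takes values in $\{0,\frac12\}$. The subsystem color code of~\cite{Bombin10} has $A=\FF_2^2$, and its three nontrivial anyons are fermions~\cite{Bombin14}. This theory is chiral, so the equivalence theorem of~\cite{Bombin14} does not cover it. By the Main Theorem, every qubit code with these anyons is Clifford equivalent to the subsystem color code. More generally, the Clifford classes of qubit codes are the isomorphism classes of quadratic forms over $\FF_2$, degenerate forms included.

\subsection{The dephased toric code}\label{subsec:dephased}

Keeping only the plaquette stabilizers of the toric code gives the uniform classical mixture of closed loops. Its anyon theory is $\Z/2$ with $\theta=0$. There are spin-preserving maps to and from the zero group, so channels connect it with a product state in both directions, as observed in~\cite{EC}. No circuit with trivial ancillas does so, because $A\neq0$. This agrees with the distinction drawn in~\cite{Sang} by local reversibility.

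The code built from Kitaev's honeycomb model also has a single nontrivial anyon, which is a transparent fermion~\cite{Bombin14,ECDSTW}. Its code state cannot be prepared from a product state by any finite-depth channel. In general, such a preparation exists exactly when $\theta=0$.

\subsection{The chiral semion code}\label{subsec:semion}

Two of the codes on four-dimensional qudits in~\cite{ECDSTW} are the chiral semion code, with $A=\Z/2$, and the $\Z_4^{(1)}$ code, with $A=\Z/4$. In both cases $\theta(k)=k^2/4$. Reduction modulo two preserves spins, so a finite-depth channel converts the semion state into the $\Z_4^{(1)}$ state. There is no channel back, since the element of order two in $\Z/4$ is a boson. The two states thus lie in different phases, although their anyon theories agree modulo transparent bosons.

\subsection{Comparison}

Table~\ref{tab:examples} collects these examples. The first two data columns classify the codes under circuits, and the last classifies them under channels in both directions.

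\begin{table}[ht]
\centering
\caption{Anyon theories of the examples.}\label{tab:examples}
\begin{tabular}{@{}llll@{}}
\toprule
code & $A$ & spins of nonzero anyons & $A_{\mathrm{red}}$\\
\midrule
three-fermion & $(\Z/2)^2$ & $1/2,\ 1/2,\ 1/2$ & $(\Z/2)^2$\\
dephased toric & $\Z/2$ & $0$ & $0$\\
honeycomb & $\Z/2$ & $1/2$ & $\Z/2$\\
chiral semion & $\Z/2$ & $1/4$ & $\Z/2$\\
$\Z_4^{(1)}$ & $\Z/4$ & $1/4,\ 0,\ 1/4$ & $\Z/4$\\
\bottomrule
\end{tabular}
\end{table}

\appendix

\section{An explicit family of Clifford-inequivalent codes}\label{app:clifford}

Let $p$ be a prime with $p^2\mid d$. Place two $d$-dimensional qudits at each site, so that $N=(\Z/d)[\Lambda]^2$. For $k\in\Z$, let $S_k\subseteq N\oplus0\subseteq P(N)$ be generated by the $X$-type elements
\[
(p,\,0)\qquad\text{and}\qquad(1-xy^k,\,p).
\]
Let $M_k$ be the quotient of $\Z[\Lambda]^2$ by the same two vectors. They are linearly independent, so $M_k$ is CM. Moreover, $p^2$ annihilates $M_k$, so $P(N)/S_k\cong M_k\oplus N^*$. This module is CM and hence reflexive. Thus $S_k$ is a code with $A=0$.

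\begin{proposition}\label{prop:clifford}
Let $S$ be any code on $d$-dimensional qudits. The codes $S\oplus S_k$ all have the anyon theory of $S$. For $k$ outside a finite set, no two of them are related by a periodic Clifford equivalence.
\end{proposition}

\begin{proof}
For a code with $T=P/S$, let $\mathfrak t$ be the torsion submodule of the $\FF_p[\Lambda]$-module $T/pT$. It is unchanged as a group by coarse-graining, since $\FF_p[\Lambda]$ is a domain that is finite over the group ring of any finite-index subgroup. Trivial ancillas add constant summands to $T$, which do not contribute to $\mathfrak t$. A periodic Clifford equivalence therefore induces an isomorphism of the modules $\mathfrak t$ that is equivariant for a finite-index subgroup of $\Lambda$.

Call a primitive element $\lambda\in\Lambda$, taken up to inversion, a \emph{flat direction} if some positive power of $\lambda$ fixes infinitely many elements of $\mathfrak t$. The set of flat directions is invariant under periodic Clifford equivalence, and for a stack it is the union of the sets for the two layers.

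This set is finite. Indeed, some nonzero $g\in\FF_p[\Lambda]$ annihilates $\mathfrak t$. If $\lambda^m$ fixes infinitely many elements, then $\FF_p[\Lambda]/(g,1-\lambda^m)$ is infinite, so $g$ and $1-\lambda^m$ share an irreducible factor. Such polynomials $1-\lambda^m$ are coprime for distinct directions, and $g$ has finitely many irreducible factors.

For $S_k$ we have $M_k/pM_k\cong\FF_p[\Lambda]/(1-xy^k)\oplus\FF_p[\Lambda]$. Hence $\mathfrak t=\FF_p[\Lambda]/(1-xy^k)$, whose only flat direction is $xy^k$. As $k$ ranges over the integers for which $xy^k$ is not a flat direction of $S$, the codes $S\oplus S_k$ have distinct sets of flat directions.
\end{proof}

\end{document}
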